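\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Face Flips in the Triangle Lattice:\\ A Short Proof of NP-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A face flip exchanges mountains and valleys on the creases around one face of an origami crease pattern. Akitaya, Dujmovi\'c, Eppstein, Hull, Jain and Lubiw proved that it is NP-complete to decide whether two locally valid mountain-valley assignments of the triangle lattice are at most $m$ flips apart. We give simpler proofs of both hardness and membership in NP. Our reduction always starts from the same periodic assignment, and its target is obtained by flipping horizontal runs of triangles. For membership, we treat upward and downward triangles separately and show that every finite flip distance in a region with $n$ faces is at most $2n$, half the earlier bound.
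\end{abstract}

\section{Introduction}

A \emph{mountain-valley (MV) assignment} of an origami crease pattern labels each crease as a mountain or a valley. It is \emph{locally valid} if the paper near each interior vertex can be folded flat as the labels prescribe. To \emph{flip} a face is to reverse the labels of the creases around it. The \emph{flip distance} $d(A,B)$ between two locally valid assignments is the least number of flips that lead from $A$ to $B$ through locally valid assignments, or $\infty$ if this cannot be done.

Akitaya et al.~\cite{ADEHJL}, who attribute face flips to VanderWerf, studied this distance on several tessellations. Later work has treated single vertices~\cite{HMNT}, random sampling~\cite{HMY} and the Miura-ori~\cite{Gupta}. For the square grid and the Miura-ori the distance can be computed in polynomial time~\cite{ADEHJL}. For the triangle lattice, the main theorem of~\cite{ADEHJL} says that deciding whether $d(A,B)\le m$ is NP-complete.

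The original proof, which is the only one we know of, draws a vertex cover instance of maximum degree three in a hexagonal grid. It assembles $A$ from four kinds of gadgets, checks that their boundaries fit together, accounts for the bends of the drawing, and normalizes a flip sequence by exchange arguments. Membership in NP comes from a case analysis that takes any assignment to a canonical one in $2n$ flips, where $n$ is the number of faces, so that $d(A,B)\le 4n$.

In this paper we give a shorter proof. We keep the central idea of~\cite{ADEHJL}: a group of faces that must all be flipped is stuck until a nearby face is flipped, that face must later be flipped back, and the cheapest choice of such faces encodes a vertex cover. (Marc~\cite{Marc} has recently used the same accounting for flips of pseudoline arrangements.) What is new is that one periodic assignment already contains stuck groups of every length. Thus $A$ needs no assembly, an edge of the graph becomes a single straight group, and no flip sequence has to be normalized.

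Section~\ref{sec:prelim} fixes the model and states the classical results that we use. Section~\ref{sec:reconfig} proves the bound $2n$, which gives membership in NP, and Section~\ref{sec:hard} proves hardness. No result of~\cite{ADEHJL} is assumed.

\section{Preliminaries}\label{sec:prelim}

We draw the triangle lattice with one family of lines horizontal. A \emph{region} $P$ is a union of $n$ of its faces, listed explicitly in the input. A \emph{crease} is an edge shared by two faces of $P$, and a vertex is \emph{interior} if all six of its faces are in $P$. (The proofs also apply if boundary edges carry labels.) By Maekawa's Theorem and its converse for equal angles~\cite{Hull}, an assignment is locally valid exactly when each interior vertex has two or four mountains. We shorten ``locally valid'' to \emph{valid}, and call a flip sequence valid if all the assignments along it are.

For a set $X$ of faces, let $A_X$ be the result of flipping each face of $X$ once, starting from $A$. A flip sequence that starts at $A$ ends at $A_X$, where $X$ is its \emph{odd set}, the set of faces that it flips an odd number of times. A flip changes zero or two creases at an interior vertex, so it preserves the parity of the number of mountains there. This gives the only test for validity that we need.

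\begin{claim}\label{cl:equal}
If $A$ is valid, then $A_X$ is invalid at an interior vertex if and only if it gives all six creases there the same label.
\end{claim}

The reduction uses two standard facts about planar graphs.

\begin{theorem}[Garey, Johnson and Stockmeyer~\cite{GJS}]\label{thm:vc}
Given a planar graph $H$ and an integer $k\le |V(H)|$, it is NP-complete to decide whether some set of at most $k$ vertices meets every edge of $H$.
\end{theorem}

\begin{theorem}[Visibility representations~\cite{RT,TT}]\label{thm:vis}
Given a planar graph $H$, one can compute in polynomial time pairwise disjoint vertical segments, one for each vertex, and horizontal segments, one for each edge, such that the segment of an edge $uw$ has its ends on the segments of $u$ and $w$ and meets no other vertical segment. All endpoints have integer coordinates of absolute value $O(|V(H)|)$.
\end{theorem}

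We may assume that \emph{the horizontal segments have distinct heights and all endpoint coordinates are multiples of $8$}, still polynomially bounded. Indeed, if $H$ has $h\ge1$ edges, extend each vertical segment upward by $1/2$, raise the $\ell$th horizontal segment by $\ell/(2h)$, and scale by $16h$. This does not change which vertical segments a horizontal segment meets, and now two segments meet only if they represent a vertex and an incident edge.

\section{Flip distance in the triangle lattice}

\subsection{Reconfiguring with at most \texorpdfstring{$2n$}{2n} flips}\label{sec:reconfig}

Each face points \emph{up} or \emph{down}, and the two kinds alternate around a vertex. Call an interior vertex $v$ \emph{secure} if some down face has one mountain and one valley at $v$. By Claim~\ref{cl:equal}, a secure vertex is valid in any assignment obtained by flips from a valid one. It also stays secure when down faces are flipped, because no two of them share an edge.

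\begin{claim}\label{cl:secure}
If $v$ is not secure, then flipping exactly one or exactly two of its three up faces makes it secure.
\end{claim}

\begin{proof}
Some down face at $v$ lies between a flipped and an unflipped up face. Its two creases at $v$ were equal, and exactly one of them changes.
\end{proof}

The next proof inserts a move just before it is needed, a device familiar from graph recoloring~\cite{CHJ,DFFV}.

\begin{lemma}\label{lem:secure}
From any valid assignment $A$, some valid sequence of flips of distinct up faces makes every interior vertex secure.
\end{lemma}

\begin{proof}
Start with the empty sequence and treat the interior vertices from top to bottom. When treating $v$, we arrange that $v$ is valid throughout the sequence and secure at its end. The only change we allow is to insert one flip of $\Delta_v$, the up face whose top vertex is $v$. The other vertices of $\Delta_v$ are lower than $v$, so no vertex treated earlier is affected.

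If the current sequence keeps $v$ valid but leaves it insecure, append $\Delta_v$; this suffices by Claim~\ref{cl:secure}. If it does not keep $v$ valid, let $f$ be the first flip that makes $v$ invalid, and let $C$ be the assignment that this flip produces. Then $v$ is not secure in $C$. Insert $\Delta_v$ just before $f$. From the inserted flip onward, the labels at $v$ are those of $C_{\{\Delta_v,f\}}$, then of $C_{\{\Delta_v\}}$, and then possibly of $C_{\{\Delta_v,g\}}$, where $g$ is the third up face at $v$. By Claim~\ref{cl:secure}, $v$ is secure in all three.
\end{proof}

\begin{theorem}\label{thm:short}
If $A$ and $B=A_X$ are valid, then $d(A,B)\le 2n$. In particular, every finite flip distance is at most $2n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:secure} leads from $A$ to an assignment $A'$ that stays valid under all flips of down faces. The same lemma turned upside down leads from $B$ to an assignment $B'$ that stays valid under all flips of up faces. Together these two sequences have at most $n$ flips.

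We have $B'=A'_Y$ for some set $Y$. Flipping the down faces of $Y$ in $A'$ gives the same assignment as flipping the up faces of $Y$ in $B'$, and both sequences are valid. Since flips are reversible, $d(A,B)\le n+|Y|\le 2n$.
\end{proof}

\subsection{Minimizing the number of flips is NP-hard}\label{sec:hard}

Give the name $(i,j)\in\mathbb Z^2$ to the lattice vertex at the point
\[
\Bigl(\tfrac12\, i,\ \tfrac{\sqrt3}{2}\bigl(2j+(i\bmod 2)\bigr)\Bigr).
\]
For fixed $j$, the path through the vertices $(i,j)$ in order of $i$ is \emph{zigzag $j$}. Its low vertices have $i$ even and its high vertices have $i$ odd. From now on, \emph{$A$ is the assignment whose mountains are the edges of the zigzags}; see Figure~\ref{fig:bars}. It is valid, since it has two mountains at each vertex.

The faces are of two types, \emph{teeth} $t(i,j)$ and \emph{keys} $\kappa(i,j)$, with vertex sets
\begin{align*}
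t(i,j)&=\{(i-1,j),\ (i+1,j),\ (i,j)\},\\
\kappa(i,j)&=\{(i-1,j),\ (i+1,j),\ (i,j+(-1)^i)\}.
\end{align*}
Around a vertex $p$ there are three consecutive teeth followed by three keys. The middle tooth is $t(p)$, and it lies between the two mountains at $p$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.45cm,y=0.779cm]
\begin{scope}
\clip (0,-1.02) rectangle (14,8.02);
\foreach \h in {0,4}{
  \fill[yellow!55] (1,\h+1)--(2,\h)--(6,\h)--(7,\h+1)--cycle;
  \fill[yellow!55] (2,\h+2)--(3,\h+3)--(5,\h+3)--(6,\h+2)--cycle;
  \fill[blue!20] (3,\h+1)--(5,\h+1)--(4,\h+2)--cycle;
  \node at (4,\h+1.35) {\scriptsize $0$};
}
\fill[yellow!55] (6,2)--(7,3)--(15,3)--(14,2)--cycle;
\foreach \h in {-1,3,7}{
  \fill[red!25] (5,\h)--(7,\h)--(6,\h+1)--cycle;
  \node at (6,\h+0.35) {\scriptsize $1$};
}
\foreach \h in {-1,...,8} {\draw[gray!60] (0,\h)--(14,\h);}
\foreach \s in {-12,-10,...,26}{
  \draw[gray!60] (\s,-2)--(\s+12,10);
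  \draw[gray!60] (\s,-2)--(\s-12,10);
}
\foreach \h in {0,2,4,6}{
  \foreach \s in {0,2,...,12}{
    \draw[very thick] (\s,\h)--(\s+1,\h+1)--(\s+2,\h);}}
\end{scope}
\foreach \s/\h in {2/0,3/1,4/0,5/1,6/0,3/3,4/2,5/3,2/4,3/5,4/4,5/5,6/4,3/7,4/6,5/7,2/8,4/8,6/8,7/3,8/2,9/3,10/2,11/3,12/2,13/3,14/2}
  {\fill (\s,\h) circle (2.6pt);}
\node[left] at (0,0.5) {\small $j=a-1$};
\node[left] at (0,2.5) {\small $j=a$};
\node[left] at (0,4.5) {\small $j=a+1$};
\node[left] at (0,6.5) {\small $j=a+2$};
\node[below] at (4,-1) {\small $i=x$};
\end{tikzpicture}
\caption{The assignment $A$, with thick lines for mountains. Dots mark the vertices of bars, and their teeth are yellow. Shown are the lowest rungs of a vertex $u$ and the bar of an edge leaving to the right. The keys marked $1$ are used if $u$ is in the vertex cover, and those marked $0$ if it is not.}
\label{fig:bars}
\end{figure}

\begin{claim}\label{cl:bad}
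$A_X$ is invalid at an interior vertex $p$ if and only if the faces of $X$ at $p$ are exactly
\begin{enumerate}[label=(\roman*),nosep]
\item the tooth $t(p)$, or
\item the other five faces, or
\item the two outer keys, or
\item the three teeth and the middle key.
\end{enumerate}
\end{claim}

\begin{proof}
The six creases become equal if and only if the reversed ones are exactly the two mountains, which gives (i) and (ii), or exactly the four valleys, which gives (iii) and (iv).
\end{proof}

A \emph{bar} is a set of two or more consecutive vertices of a zigzag. A family of bars is \emph{separated} if no two of them share a vertex or are joined by a zigzag edge. A face \emph{touches} a bar if one of its vertices is in the bar. A \emph{hitting set} for the family is a set of faces that together touch every bar.

\begin{lemma}\label{lem:bars}
Take a separated family of bars whose vertices are interior to $P$, and let $D$ be the set of teeth $t(p)$ with $p$ in a bar.
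\begin{enumerate}[label=(\alph*),nosep]
\item A valid sequence from $A$ with odd set $D$ has length at least $|D|+2|K|$ for some hitting set $K$.
\item If $K$ is a hitting set of keys, then some valid sequence of length $|D|+2|K|$ leads from $A$ to $A_D$. In particular, $A_D$ is valid.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K$ be the set of faces outside $D$ that the sequence flips. Each is flipped at least twice, so the length is at least $|D|+2|K|$. Given a bar, let $t(p)$ be the first of its teeth to be flipped. By case (i) of Claim~\ref{cl:bad}, another face at $p$ was flipped earlier. By separation, all faces of $D$ at $p$ are teeth of this same bar, so the earlier face is in $K$. It touches the bar at $p$.

(b) Do the following for each key of $K$ in turn. Flip the key. For each bar that it touches and that no earlier key touched, choose a vertex $p$ of the key in the bar and a zigzag neighbor $q$ of $p$ in the bar, and flip $t(p)$ and then $t(q)$. Flip the key back. When all keys have been used, extend the flipped pair of teeth in each bar to the whole bar, one adjacent tooth at a time.

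This takes $|D|+2|K|$ flips. Let $X$ be the odd set at any moment. It contains at most one key, which excludes cases (ii) and (iii). While it contains a key, it contains at most two teeth of each bar, which by separation excludes (iv). Whenever it contains a tooth $t(p)$, it also contains a neighboring tooth or a key at $p$, which excludes (i). So the sequence is valid. For the last assertion, let $K$ consist of all keys in $P$.
\end{proof}

It remains to express vertex cover as a hitting problem for bars. An edge will be one bar. A vertex will be a stack of bars, in the manner of the usual replacement of a vertex by a path or cycle in degree reductions for vertex cover~\cite{GJ}.

\begin{theorem}\label{thm:main}
The following problem is NP-complete: given valid assignments $A$ and $B$ of a region $P$ of the triangle lattice and an integer $m$, decide whether $d(A,B)\le m$. It remains so when $P$ is a parallelogram and $A$ is the zigzag assignment.
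\end{theorem}

\begin{proof}
By Theorem~\ref{thm:short}, a yes-instance has a certificate consisting of at most $\min(m,2n)$ flips, so the problem is in NP.

For hardness, let $(H,k)$ be an instance of planar vertex cover. Represent $H$ by segments as in Theorem~\ref{thm:vis} and the paragraph following it, and create these bars.
\begin{itemize}
\item A vertex $u$ with segment $\{x\}\times[a,b]$ gets one bar, called \emph{rung $j$}, for each $j=a-1,\dots,b$. It consists of the vertices $(i,j)$ with $|i-x|\le1$ if $j$ is even, and with $|i-x|\le2$ if $j$ is odd. The number of rungs is even; call it $2r_u$.
\item An edge with segment $[x,x']\times\{y\}$ gets the bar $\{(i,y): x+3\le i\le x'-3\}$.
\end{itemize}
Measure distance in the maximum norm on the names $(i,j)$. Each bar lies within distance $2$ of its segment, and the vertices of a face are within distance $2$ of each other, whereas disjoint segments are at least $8$ apart. Therefore:
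\begin{itemize}
\item[($*$)] If a face touches bars of two different segments, then these segments represent a vertex and an incident edge.
\end{itemize}
By ($*$), separation can fail only between the bar of an edge at height $y$ and rung $y$ of one of its ends. Since $y$ is even, the vertex $(x+2,y)$ or $(x'-2,y)$ lies between them. So the family is separated.

Define $D$ as in Lemma~\ref{lem:bars}, and put
\[
B=A_D,\qquad r=\sum_{u\in V(H)} r_u,\qquad m=|D|+2(r+k).
\]
Let $P$ be a lattice parallelogram of polynomial size that has all bars in its interior and more than $m+|D|$ faces. The instance can be built in polynomial time, and $B$ is valid by Lemma~\ref{lem:bars}(b). We show that $H$ has a vertex cover of size at most $k$ if and only if $d(A,B)\le m$.

\medskip
($\Rightarrow$) Let $S$ be such a cover, and consider a vertex $u$ with segment $\{x\}\times[a,b]$. If $u\notin S$, take the $r_u$ keys $\kappa(x,j-1)$ for $j=a,a+2,\dots,b$. The key with index $j$ touches rungs $j-1$ and $j$.

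If $u\in S$, take $r_u+1$ keys, one for each $j=a-2,a,\dots,b$, of the form
\[
\kappa(x\pm2,j)=\{(x\pm1,j),\ (x\pm3,j),\ (x\pm2,j+1)\}.
\]
At most one edge leaves $u$ at height $j$. If there is one, choose the sign that points toward it, and otherwise choose either sign. The three vertices of this key lie in rung $j$, in the bar of that edge, and in rung $j+1$, whenever these bars exist.

As $S$ is a cover, these $r+|S|$ keys form a hitting set. Lemma~\ref{lem:bars}(b) gives $d(A,B)\le m$.

\medskip
($\Leftarrow$) Take a valid sequence of at most $m$ flips from $A$ to $B$, with odd set $X$. Since $A_X=A_D$, the symmetric difference of $X$ and $D$ contains both or neither of any two adjacent faces. Hence $X$ is $D$ or its complement in $P$. The complement has more than $m$ faces, so $X=D$. By Lemma~\ref{lem:bars}(a), there is a hitting set $K$ with $|K|\le r+k$.

Assign a face of $K$ to $u$ if it touches a rung of $u$. If it touches only the bar of an edge, assign it to either end of that edge, and if it touches no bar, discard it. By ($*$), no face is assigned twice, and a face touching the bar of an edge is always assigned to an end of that edge. Let $K_u$ be the set of faces assigned to $u$. A face touches at most two rungs of $u$, and two only if they are consecutive, so $|K_u|\ge r_u$. Consequently
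\[
S=\{u: |K_u|>r_u\}
\]
has at most $k$ elements.

Suppose $u\notin S$, with segment $\{x\}\times[a,b]$. Then the $r_u$ faces of $K_u$ partition the $2r_u$ rungs into consecutive pairs. The lowest rung has odd index $a-1$, so each of these faces touches rungs $j-1$ and $j$ for some even $j$. A face that meets zigzag $j-1$ can meet zigzag $j$ only in low vertices, and the only low vertex of rung $j$ is $(x,j)$. Thus the face contains $(x,j)$, and all its vertices have $|i-x|\le2$. The bars of the edges at $u$ have $|i-x|\ge3$, so no face of $K_u$ touches one of them.

The bar of each edge is touched by a face assigned to one of its ends, and we have just seen that this end must lie in $S$. So $S$ is a vertex cover.
\end{proof}

\section{Conclusion}

Both halves of the proof rest on Claim~\ref{cl:equal}: flips can spoil a vertex only by making its six creases equal. This gives short flip sequences between assignments, and at the zigzag assignment it turns the search for a shortest sequence into a hitting problem for bars.

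Theorem~\ref{thm:main} shows that distance from one fixed periodic assignment is already hard to compute. Is there a periodic assignment of the triangle lattice from which distances can be computed in polynomial time? And what is the best constant that can replace $2$ in Theorem~\ref{thm:short}?

\begin{thebibliography}{99}
\raggedright

\bibitem{ADEHJL}
H.~A. Akitaya, V.~Dujmovi\'c, D.~Eppstein, T.~C. Hull, K.~Jain and A.~Lubiw.
Face flips in origami tessellations.
\emph{Journal of Computational Geometry}, 11(1):397--417, 2020.
Comparisons in the text refer to arXiv:1910.05667.

\bibitem{CHJ}
L.~Cereceda, J.~van den Heuvel and M.~Johnson.
Connectedness of the graph of vertex-colourings.
\emph{Discrete Mathematics}, 308:913--919, 2008.

\bibitem{DFFV}
M.~Dyer, A.~D. Flaxman, A.~M. Frieze and E.~Vigoda.
Randomly coloring sparse random graphs with fewer colors than the maximum degree.
\emph{Random Structures \& Algorithms}, 29:450--465, 2006.

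\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
The rectilinear Steiner tree problem is NP-complete.
\emph{SIAM Journal on Applied Mathematics}, 32:826--834, 1977.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1:237--267, 1976.

\bibitem{Gupta}
C.~Gupta.
Height functions on the $m\times n$ Miura-ori flip graph: degree sequence and diameter.
arXiv:2606.22614, 2026.

\bibitem{Hull}
T.~C. Hull.
\emph{Origametry: Mathematical Methods in Paper Folding}.
Cambridge University Press, 2020.

\bibitem{HMY}
T.~C. Hull, M.~Michelen and C.~Yap.
On random locally flat-foldable origami.
arXiv:2502.04279, 2025.

\bibitem{HMNT}
T.~C. Hull, M.~Morales, S.~Nash and N.~Ter-Saakov.
Maximal origami flip graphs of flat-foldable vertices: properties and algorithms.
arXiv:2203.14173, 2022.

\bibitem{Marc}
T.~Marc.
Computing distances in braid-move graphs, higher Bruhat orders, and oriented-matroid mutation graphs is NP-hard.
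arXiv:2610.03808, 2026.

\bibitem{RT}
P.~Rosenstiehl and R.~E. Tarjan.
Rectilinear planar layouts and bipolar orientations of planar graphs.
\emph{Discrete \& Computational Geometry}, 1:343--353, 1986.

\bibitem{TT}
R.~Tamassia and I.~G. Tollis.
A unified approach to visibility representations of planar graphs.
\emph{Discrete \& Computational Geometry}, 1:321--341, 1986.

\end{thebibliography}
\end{document}
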